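\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\epsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\osc}{osc}
\newcommand{\pt}[1]{\medskip\noindent\textbf{#1}}

\title{Uniform approximation via regularization of the local time\\ of diffusions and semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erard Bergery and Vallois showed that a regularized covariation converges in probability to the local time of a reversible diffusion at a fixed level. We prove that the convergence is almost sure and uniform in time and level, which answers a question left open in their paper. The same conclusion holds, without reversibility, Markov property or ellipticity, for every It\^o process whose volatility is a semimartingale or is H\"older continuous of order $1/2$. The exponent $1/2$ is optimal: below it, convergence may fail at a fixed level, even for a driftless equation with a jointly continuous coefficient. For an arbitrary It\^o process, convergence holds in $L^p(dx)$ for every finite $p$.

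\medskip
\noindent\emph{Key words:} local time, calculus via regularization, uniform almost sure convergence, time reversal, degenerate diffusion.

\noindent\emph{MSC:} 60J55, 60G44, 60H05, 60J60.
\end{abstract}

\section{Introduction}

In this paper $X=X_0+M+V$ is a real continuous semimartingale in a filtration $(\F_t)$ satisfying the usual conditions. Here $M$ is a local martingale, $V$ has finite variation and $A=\langle M\rangle$. We write $L_t^x$ for the version of the local time of $X$ which is continuous in $t$ and c\`adl\`ag in $x$. A horizon $T>0$ is fixed.

\pt{1.} In the calculus via regularization \cite{RV}, the covariation of $X$ and $\ind{X>x}$ is the limit, as $\e\to0$, of
\begin{equation}\label{J}
J_\e(t,x)=\frac1\e\int_0^t\big(\ind{X_{s+\e}>x}-\ind{X_s>x}\big)(X_{s+\e}-X_s)\,ds .
\end{equation}
B\'erard Bergery and Vallois \cite[Theorem 1.1]{BV} considered diffusions
\begin{equation}\label{sde}
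dX_t=\sigma(t,X_t)\,dB_t+b(t,X_t)\,dt
\end{equation}
with jointly continuous coefficients, under Sobolev conditions on the coefficients and the marginal densities which allow time to be reversed. For each fixed $x$, they proved that $J_\e(t,x)\to L_t^x$ in probability, uniformly in $t\le T$. They left open whether the convergence is uniform on compact sets of levels. They obtained almost sure convergence for Brownian motion, at a fixed level and along sequences with $\sum\sqrt{\e_n}<\infty$.

We study the stronger property
\begin{equation}\label{U}
\lim_{\e\to0}\ \sup_{t\le T}\ \sup_{x\in\R}\ |J_\e(t,x)-L_t^x|=0\qquad\text{a.s.},
\end{equation}
where $\e$ runs through all positive reals.

\pt{2.} Our first result answers the question of \cite{BV}. As usual, a diffusion is understood to have the strong Markov property, with a Borel transition function $P_{s,t}$.

\begin{thm}\label{T1}
Let $X$ be a diffusion satisfying \eqref{sde} on $[0,T]$, with $\sigma$ and $b$ Borel and locally bounded. Assume that
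\begin{itemize}
\item[i)] for almost every $t$, $X_t$ has a density $p_t$, and $\int_0^T\|p_t\|_\infty\,dt<\infty$;
\item[ii)] the process $\widetilde X_u=X_{T-u}$, $u\in[0,T]$, is a semimartingale in some filtration.
\end{itemize}
Then $L$ is jointly continuous and \eqref{U} holds.
\end{thm}

No lower bound on $|\sigma|$ is required. The diffusions of \cite[Theorem 1.1]{BV} satisfy i) and ii), as we check in point \textbf{4} of Section \ref{S2}.

\pt{3.} We next give up reversibility, densities and the Markov property. Suppose that $A_t=\int_0^t\sigma_s^2\,ds$, where $\sigma\ge0$ is adapted and c\`adl\`ag. Let $N_k$ be the number of upcrossings of $[2^{-k-1},2^{-k}]$ by $\sigma$ during $[0,T]$, that is, of passages from a value $\le2^{-k-1}$ to a value $\ge 2^{-k}$. Our only further assumption concerns the behaviour of $\sigma$ near zero:
\begin{equation}\label{Q}
\sum_{k\ge0}4^{-k}N_k<\infty\qquad\text{a.s.}
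\end{equation}

\begin{thm}\label{T2}
Under \eqref{Q}, property \eqref{U} holds if and only if $L$ is a.s.\ jointly continuous on $[0,T]\times\R$. This is always the case when $V$ is absolutely continuous.
\end{thm}

\begin{prop}\label{P}
Condition \eqref{Q} is satisfied in each of the following cases:
\begin{itemize}
\item[i)] $\inf_{[0,T]}\sigma>0$ a.s.;
\item[ii)] $\sigma$ is a semimartingale, possibly with jumps;
\item[iii)] $|\sigma_t-\sigma_s|\le K(|t-s|^{1/2}+|Z_t-Z_s|)$ on $[0,T]$, where $K$ is a finite random variable and $Z$ is a continuous $\R^d$-valued semimartingale.
\end{itemize}
\end{prop}

For example, \eqref{U} holds for each coordinate of a non-exploding solution of a stochastic differential equation in $\R^d$ with a locally Lipschitz diffusion coefficient, however degenerate.

\pt{4.} Some continuity of $L$ is needed: for $X=|B|$ one has $J_\e(t,0)=0<L_t^0$. The natural conjecture is then that \eqref{U} holds whenever $L$ is continuous, and in particular for all continuous martingales. This is false.

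\begin{thm}\label{T3}
Let $\alpha\in[0,\frac12)$. There exist $\theta>0$, a Borel function $\sigma$ with
\[
\theta|x|^\alpha\le\sigma(t,x)\le|x|^\alpha\qquad(0^0=1),
\]
a martingale $X$ which is a weak solution of $X_t=\int_0^t\sigma(s,X_s)\,dB_s$, and a sequence $\e_n\to0$, such that
\[
\limsup_{n\to\infty}E\,J_{\e_n}(t,0)\le\tfrac34\,E L_t^0<EL_t^0,\qquad t>0 .
\]
Hence there is no $t>0$ for which $J_\e(t,0)\to L_t^0$ in probability. If $\alpha>0$, then $\sigma$ is jointly continuous, and $t\mapsto\sigma(t,X_t)$ is a.s.\ locally H\"older continuous of every order less than $\alpha/(2-2\alpha)$.
\end{thm}

As $\alpha\uparrow\frac12$, this order tends to $\frac12$. So the exponent $\frac12$ in Proposition \ref{P} iii) cannot be lowered. The case $\alpha=0$ shows that ellipticity is not sufficient when the volatility is only measurable.

\pt{5.} Although individual levels may be exceptional, convergence in the mean over the levels requires no regularity.

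\begin{thm}\label{T4}
If $A$ is absolutely continuous, then for every $p\in[1,\infty)$,
\[
\lim_{\e\to0}\int_\R\sup_{t\le T}|J_\e(t,x)-L_t^x|^p\,dx=0\qquad\text{in probability.}
\]
\end{thm}

\pt{6.} Let us situate these results. Time reversal is the classical tool for covariations of irregular functions of a process; see F\"ollmer, Protter and Shiryaev \cite{FPS}. For discretely sampled statistics of the same kind as \eqref{J}, Jacod \cite{Ja} proved convergence in probability and a central limit theorem at a fixed level, for non-degenerate diffusions. Mazzonetto \cite{Ma} extended this to skew and oscillating diffusions. Almost sure convergence of regularized integrals with H\"older integrands is treated in \cite{BV2}.

Almost sure approximations which are uniform in the level are known when the path is sampled at the hitting times of a spatial grid; see Chacon, Le Jan, Perkins and Taylor \cite{CLPT} and Perkowski and Pr\"omel \cite{PP}. Davis, Ob\l\'oj and Siorpaes \cite{DOS} obtain convergence in $L^p(dx)$ of discrete local times for general continuous semimartingales. Their sums correspond to the term $F_\e$ of Section \ref{S2}, which accounts for one half of $J_\e$. The failure in Theorem \ref{T3} comes from the other half.

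The splitting of $J_\e$, the representation in Lemma \ref{tanaka} and the use of time reversal are taken from \cite{BV}. Exchanging two independent paths when they meet is an old device \cite{KM}, used for one-dimensional diffusions by Hobson \cite{Ho} and Lowther \cite{Lo}. The test function in point \textbf{3} of Section \ref{S5} is of Yamada--Watanabe type.

\pt{7.} Section \ref{S2} collects the preliminary material. Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections \ref{S3}, \ref{S4}, \ref{S5} and \ref{S6}, which are independent of each other. We use the following conventions:
\begin{itemize}
\item $C$ is a constant which may change from line to line;
\item $\omega$ is the modulus of continuity of $X$ on $[0,T+1]$, $\osc(X,I)$ is the oscillation of $X$ on $I$, and $L^*_t=\sup_xL_t^x$;
\item except in Section \ref{S5}, processes are stopped at $T$. This changes $J_\e$ on $[0,T]\times\R$ by at most $\omega(\e)$.
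\end{itemize}

\section{Splitting of $J_\e$ and preliminary lemmas}\label{S2}

\pt{1.} For real $a,b,x$, put
\begin{align*}
f_x(a,b)&=(b-x)^+\ind{a\le x}+(b-x)^-\ind{a>x}=(b-x)^+-(a-x)^+-\ind{a>x}(b-a),\\
h_x(a,b)&=|b-a|\,\ind{a\wedge b\le x<a\vee b}=f_x(a,b)+f_x(b,a).
\end{align*}
Then $J_\e(t,x)=\frac1\e\int_0^th_x(X_s,X_{s+\e})\,ds$, and
\begin{equation}\label{split}
J_\e(t,x)=F_\e(t,x)+\frac1\e\int_0^tf_x(X_{s+\e},X_s)\,ds,\qquad F_\e(t,x)=\frac1\e\int_0^tf_x(X_s,X_{s+\e})\,ds.
\end{equation}
The function $f_x(a,\cdot)$ is $1$-Lipschitz, and for $y\le x$,
\begin{equation}\label{fxy}
|f_x(a,b)-f_y(a,b)|\le2(x-y)+|b-a|\ind{y\le a\le x}.
\end{equation}
The functions $J_\e$, $F_\e$ and $L$ are non-decreasing in $t$, and vanish for $x$ outside the range of $X$. Hence, if $L$ is jointly continuous, it suffices to prove \eqref{U} for each fixed $t$.

\pt{2.} We recall from \cite[Chapter VI]{RY} that, almost surely,
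\begin{equation}\label{occ}
\int_0^t\phi(s,X_s)\,dA_s=\int_\R dx\int_0^t\phi(s,x)\,dL_s^x,\qquad L_t^x-L_t^{x-}=2\int_0^t\ind{X_s=x}\,dV_s,
\end{equation}
for all $t$, $x$ and all Borel $\phi\ge0$. So $L$ is jointly continuous if and only if the image of $|dV|$ under $X$ has no atoms, that is, if and only if
\begin{equation}\label{kappa}
\kappa(\rho):=\sup_x\int_0^T\ind{|X_s-x|\le\rho}\,|dV_s|\longrightarrow0\qquad(\rho\to0).
\end{equation}
We also use the Barlow--Yor inequality \cite{BY}, in which $C$ is universal,
\begin{equation}\label{BY}
EL_T^*\le C\,E\Big[A_T^{1/2}+\int_0^T|dV_s|\Big],
\end{equation}
and the exponential inequality for a continuous local martingale $N$ with $N_0=0$:
\begin{equation}\label{exp}
P\Big(\sup_{s\le t}|N_s|\ge y,\ \langle N\rangle_t\le v\Big)\le2e^{-y^2/(2v)}.
\end{equation}

\pt{3.} The term $F_\e$ is governed by Tanaka's formula.

\begin{lem}\label{tanaka}
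For each $\e$ and $x$ there is a predictable process $H^{\e,x}$ with $|H_u^{\e,x}|\le\ind{|X_u-x|\le\omega(\e)}$ such that, a.s.,
\[
\sup_{t\le T}\Big|F_\e(t,x)-\tfrac12L_t^x-\int_0^tH_u^{\e,x}\,dX_u\Big|\le\tfrac12L_\e^x+\omega(\e).
\]
\end{lem}

\begin{proof}
Replacing $s+\e$ by $s'=(s+\e)\wedge t$ changes $F_\e(t,x)$ by at most $\omega(\e)$. Tanaka's formula gives
\begin{equation}\label{tan}
f_x(X_s,X_{s'})=\tfrac12(L^x_{s'}-L^x_s)+\int_s^{s'}\big(\ind{X_u>x}-\ind{X_s>x}\big)\,dX_u .
\end{equation}
Integrate with respect to $ds/\e$. The first term yields $\frac12\int_0^t\frac{u\wedge\e}\e\,dL_u^x$. By the stochastic Fubini theorem, the second yields $\int_0^tH^{\e,x}_u\,dX_u$, where
$H_u^{\e,x}=\frac1\e\int_{(u-\e)^+}^u(\ind{X_u>x}-\ind{X_s>x})\,ds$.
\end{proof}

\pt{4.} Let us check that Theorem \ref{T1} covers the setting of \cite{BV}. There, $\widetilde X$ is again a solution of an It\^o equation on $[0,T]$ (see point \textbf{3} of the Introduction of \cite{BV}), which gives ii). It is also assumed there that $\phi_t(x)=xp_t(x)$ belongs to $W^{2,\infty}_{loc}(\R)$ for almost every $t$, and that $\int_0^T\|\phi_t''\|_1\,dt<\infty$. Since $\phi_t(x)/x$ is integrable, we must have $\phi_t(0)=0$ and $\phi_t'(\pm\infty)=0$. Therefore $\|p_t\|_\infty\le\|\phi_t'\|_\infty\le\|\phi_t''\|_1$, which gives i).

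\section{Proof of Theorem \ref{T1}}\label{S3}

Lemma \ref{tanaka} controls $F_\e$ on a fine grid of levels. The difficulty is the last term of \eqref{fxy}, since a degenerate diffusion may spend a long time between two neighbouring grid points. We show that it is unlikely to be found there again once its martingale part has moved.

\pt{1. A return estimate.} Let $\Omega_R=\{\sup_{[0,T]}|X|<R\}$.

\begin{lem}\label{return}
For each $R$ there is $C$ such that, for $\delta\in(0,1]$ and all times $s<t\le T$ at which $X$ has a density,
\[
E\big[A_t-A_s;\ |X_t-X_s|\le\delta,\ \Omega_R\big]\le C(1+\|p_t\|_\infty)\,\delta^{1/4}.
\]
\end{lem}

\begin{proof}
\textbf{a)} Let $X'$ be an independent copy of $X$. Put $\tau=\inf\{r\ge s:X_r=X_r'\}$ and $q=P(\tau\le t\mid X)$. Apply the strong Markov property first to $X$ given $X'$, and then to $X'$ given $X$. For bounded Borel $f$ and $g$ we get
\[
E[f(X_s)g(X_t);\tau\le t]=E[f(X_s)P_{\tau,t}g(X_\tau);\tau\le t]=E[f(X_s)g(X'_t);\tau\le t].
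\]
So $(X_s,X_t)$ and $(X_s,X_t')$ have the same law on $\{\tau\le t\}$. For $\gamma\in(0,1]$ it follows that
\begin{equation}\label{qlarge}
P(|X_t-X_s|\le\delta,\ q>\gamma)\le\gamma^{-1}P(|X_t'-X_s|\le\delta)\le2\gamma^{-1}\delta\|p_t\|_\infty .
\end{equation}

\textbf{b)} We show that on $\Omega'=\Omega_R\cap\{q\le\gamma\}$ the path on $[s,t]$ is almost determined by $X_s$. Let $\Phi_r$ be the distribution function of $X_r$, and $U_r=\Phi_r(X_r)=P(X_r'\le X_r\mid X)$. Two continuous paths which do not meet keep their order, so $|U_r-U_s|\le q$ for $r\in[s,t]$.

For $u\in\R$, let $Q_r(u)$ be $\inf\{y:\Phi_r(y)\ge u\}$, truncated to $[-R,R]$. Then $X_r=Q_r(U_r)$ a.s.\ on $\Omega_R$. The variable $\psi_r=Q_r(U_s)$ is $\F_s$-measurable, and $U_s$ is uniform on $[0,1]$. As $Q_r$ is non-decreasing,
\begin{equation}\label{psi}
E\big[|X_r-\psi_r|;\Omega'\big]\le\int_\R\big(Q_r(u+\gamma)-Q_r(u-\gamma)\big)\,du\le4R\gamma .
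\end{equation}

\textbf{c)} Now stop $X$, $M$, $V$ and $A$ when $X$ leaves $(-R,R)$. This changes nothing on $\Omega_R$ and makes the coefficients bounded. Divide $[s,t]$ into $m=\lceil1/\gamma\rceil$ equal intervals. Write $\Delta_k$ for the increment over the $k$-th one, and $\xi_k=\operatorname{sgn}\Delta_k\psi$. Then
\[
|\Delta_kX|\le\xi_k\Delta_kX+2|\Delta_k(X-\psi)| .
\]
The sum $\sum_k\xi_k\Delta_kX$ is a stochastic integral with integrand bounded by $1$, so its $L^1$ norm is at most $C$. By \eqref{psi}, $E[\sum_k|\Delta_kM|;\Omega']\le C+16Rm\gamma\le C$.

The Burkholder--Davis--Gundy (BDG) inequalities give
\[
E\sum_k|\Delta_kM|^4\le\frac Cm,\qquad E\Big|A_t-A_s-\sum_k(\Delta_kM)^2\Big|\le\frac C{\sqrt m}.
\]
By H\"older's inequality,
\[
E[A_t-A_s;\Omega']\le\frac C{\sqrt m}+E\Big[\sum_k|\Delta_kM|;\Omega'\Big]^{2/3}E\Big[\sum_k|\Delta_kM|^4\Big]^{1/3}\le C\gamma^{1/3}.
\]
Since $A_T\le C$ on $\Omega_R$, we conclude by combining this with \eqref{qlarge}, for $\gamma=\delta^{3/4}$.
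\end{proof}

\pt{2. Continuity of $L$.} Let $\delta\to0$ and $R\to\infty$ in Lemma \ref{return}. By Fubini's theorem, almost surely, $X_s=X_t$ implies $A_s=A_t$ for almost every $(s,t)$. Fix such a path, and a level $x$ such that $\{s\le T:X_s=x\}$ has positive measure. Let $s_1$ and $s_2$ be the essential infimum and supremum of this set. Then $A$, and hence $M$, is constant on $[s_1,s_2]$. On this interval $X$ is absolutely continuous, and its derivative $b(s,X_s)$ vanishes almost everywhere on $\{X=x\}$. Thus $\int_0^T\ind{X_s=x}|dV_s|=0$ for every $x$. So $L$ is jointly continuous and \eqref{kappa} holds.

\pt{3. The contribution of a small interval of levels.} Put $\e=\e_n=n^{-1/2}$ and $\delta=\e^{40}$. Let $O_s=\osc(X,[s-\e,s+\e]\cap[0,T])$. We claim that
\begin{equation}\label{Theta}
\Theta_n:=\sup_y\frac1\e\int_0^TO_s\ind{y\le X_s\le y+\delta}\,ds\longrightarrow0\qquad\text{a.s.}
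\end{equation}

Let $\mathcal B_n$ be the set of pairs $s<t\le T$ such that $|X_t-X_s|\le\delta$ and $\osc(M,[s,t])>\e^2$. Use \eqref{exp} when $A_t-A_s\le\e^5$, and Lemma \ref{return} otherwise. For almost every $(s,t)$ this gives
\[
P\big((s,t)\in\mathcal B_n,\ \Omega_R\big)\le2e^{-1/(8\e)}+C(1+\|p_t\|_\infty)\e^5 .
\]
By i), the Lebesgue measure of $\mathcal B_n$ satisfies $P(|\mathcal B_n|\ge\e^2,\Omega_R)\le Cn^{-3/2}$. So almost surely $|\mathcal B_n|<\e^2$ for all large $n$.

Fix such an $n$, and let $\mathcal E=\{s\le T:y\le X_s\le y+\delta\}$. If $|\mathcal E|\le2\e$, then $\frac1\e\int_{\mathcal E}O_s\,ds\le2\omega(2\e)$. Otherwise choose $s_1<s_2$ with $|\mathcal E\cap[0,s_1]|=|\mathcal E\cap[s_2,T]|=\e$. The product of these two sets is not contained in $\mathcal B_n$, so $\osc(M,[s_1,s_2])\le\e^2$. Hence $O_s\le\e^2+\int_{s-\e}^{s+\e}|dV|$ for $s\in[s_1+\e,s_2-\e]$. The rest of $\mathcal E$ has measure at most $4\e$. In both cases,
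\[
\frac1\e\int_{\mathcal E}O_s\,ds\le4\omega(2\e)+T\e+2\kappa(\omega(\e)+\delta).
\]
This proves \eqref{Theta}.

\pt{4. Convergence of $F_\e$.} Since the coefficients are locally bounded, $\omega(\rho)=o(\rho^{1/3})$ a.s. Keep $\e=\e_n$, and consider the levels $y\in\delta\Z$ with $|y|\le1/\e$. There are at most $3\e^{-41}$ of them. The bracket of $\int H^{\e,y}\,dM$ is at most $2\omega(\e)L_T^*$, which is less than $\e^{1/3}$ for large $n$. By \eqref{exp} and the Borel--Cantelli lemma, almost surely, all these martingales are bounded by $\e^{1/12}$ on $[0,T]$ for large $n$. Moreover $\int_0^T|H^{\e,y}||dV|\le\kappa(\omega(\e))$.

By Lemma \ref{tanaka}, $F_{\e_n}-\frac12L\to0$ uniformly in time and over these levels. By \eqref{fxy},
\[
|F_\e(t,x)-F_\e(t,y)|\le2T\delta/\e+\Theta_n,\qquad y\le x\le y+\delta.
\]
As $L$ is uniformly continuous, the convergence is uniform on $[0,T]\times\R$.

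Finally, if $\e_{n+1}\le\e\le\e_n$, then $|\e F_\e-\e_nF_{\e_n}|\le T\omega(\e_n^3)=o(\e_n)$, because $f_x(a,\cdot)$ is $1$-Lipschitz. Therefore
\begin{equation}\label{Fconv}
\lim_{\e\to0}\ \sup_{t\le T,\,x\in\R}\big|F_\e(t,x)-\tfrac12L_t^x\big|=0\qquad\text{a.s.}
\end{equation}

\pt{5. Time reversal.} Point \textbf{4} used only four facts: the semimartingale property, the continuity of $L$, the bound on $\omega$, and \eqref{Theta}. The last two are invariant under time reversal. The quadratic variation of $\widetilde X$ is $A_T-A_{T-u}$. By the occupation formula and right continuity in $x$, its local time is $L_T^x-L_{T-u}^x$, which is jointly continuous. So \eqref{Fconv} also holds for $\widetilde X$ and its functional $\widetilde F_\e$. The change of variable $u=T-s-\e$ in \eqref{split} gives, uniformly in $(t,x)$,
\[
J_\e(t,x)=F_\e(t,x)+\widetilde F_\e(T,x)-\widetilde F_\e(T-t,x)+O(\omega(\e)),
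\]
and \eqref{U} follows. \qed

\begin{rem}
The Markov property was used only in Lemma \ref{return}. Without it, one still has $\sup_{t\le T}|J_\e(t,x)-L_t^x|\to0$ a.s.\ for each fixed $x$. Indeed, i) and \eqref{occ} show that the local times of $X$ and $\widetilde X$ are continuous at $x$. Points \textbf{4} and \textbf{5} then apply to this single level.
\end{rem}

\section{Proofs of Theorem \ref{T2} and Proposition \ref{P}}\label{S4}

We first treat processes with unit volatility (points \textbf{1} and \textbf{2}). A time change then handles intervals on which $\sigma$ varies by a bounded factor (point \textbf{3}). Condition \eqref{Q} allows us to sum over such intervals (points \textbf{4} and \textbf{5}).

\pt{1. A concentration inequality.} Let $Y=B+U$, where $B$ is a Brownian motion in a filtration $(\mathcal G_u)$, and $U$ is continuous, adapted, of finite variation and starts at $0$. Let $\ell$ be the local time of $Y$. For $w\in C[0,2]$ and $R\ge0$, put
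\[
m(w)=5(1+\|w\|_\infty),\qquad G_R(z,w)=m(w)\ind{|z|\le m(w),\ m(w)>R}.
\]
For $r>0$, put $w_u^r(v)=(B_{u+vr^2}-B_u)/r$, $v\in[0,2]$. For a Borel function $G$ with $0\le G\le G_0$, set
\[
\Sigma_r^G(t,x)=\frac1r\int_0^tG\Big(\frac{x-Y_u}r,w_u^r\Big)du,\qquad g(z)=EG(z,B),\qquad\overline G=\int_\R g(z)\,dz .
\]

\begin{lem}\label{conc}
There is a universal constant $c_0$ such that, for $\lambda\in(0,1]$ and $y>0$,
\[
P\Big(\Big|\Sigma_r^G(t,x)-\int_\R g(z)\ell_t^{x-rz}\,dz\Big|>c_0\lambda\ell_t^*+y\Big)\le2e^{-\lambda y/(2r)} .
\]
\end{lem}

\begin{proof}
Let $k(z)=E[m(B)^2e^{m(B)}\ind{|z|\le m(B)}]$ and $c_0=\int k<\infty$. With $z_u=(x-Y_u)/r$, put
\[
\xi_u=\pm\lambda\big(G(z_u,w_u^r)-g(z_u)\big)-\lambda^2k(z_u).
\]
This variable is $\mathcal G_{u+2r^2}$-measurable. The inequality $e^a\le1+a+a^2e^{|a|}$ gives $E[e^{\xi_u}\mid\mathcal G_u]\le1$. Hence, for $v\in[0,1]$ and $u_i=2r^2(i+v)$, we have $E\exp(\sum_{i\ge0}\xi_{u_i}\ind{u_i<t})\le1$. Averaging over $v$ by Jensen's inequality gives $E\exp(\frac1{2r^2}\int_0^t\xi_u\,du)\le1$. The occupation formula and Markov's inequality finish the proof.
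\end{proof}

Suppose that $\ell$ is jointly continuous, fix $\eta>0$, and let $r\to0$ along a geometric sequence. Apply the Borel--Cantelli lemma for fixed $\lambda$ and $y$, and then let $\lambda,y\to0$. We obtain
\begin{equation}\label{LLN}
\max_{x\in\eta r\Z,\ |x|\le1/r}\big|\Sigma_r^G(t,x)-\overline G\,\ell_t^x\big|\longrightarrow0\qquad\text{a.s.}
\end{equation}
By monotonicity, this holds locally uniformly in $t$.

\pt{2. Pathwise bounds.} Let $0\le\tau\le2r^2$ and $|x'-x|<r$. Write
\[
h=h_x(Y_u,Y_{u+\tau}),\qquad v_u=\int_u^{u+2r^2}|dU|,
\]
and evaluate all functions $G$ at $(z,w)=((x'-Y_u)/r,w_u^r)$. If $h\ne0$, then $|x-Y_u|\le h\le r\|w\|_\infty+v_u$. Distinguishing which of the last two terms is larger, we get
\begin{equation}\label{crude}
h\le rG_0+2v_u\ind{|Y_u-x|\le2v_u}.
\end{equation}

For $\eta\in(0,\frac13]$, put $d=w(1)$, $\rho=\eta+\sup_{1\le v\le1+3\eta}|w(v)-d|$, and
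\[
G^\pm_\eta(z,w)=(|d|\pm\rho)^+\,\ind{(0\wedge d)\mp2\rho\,\le\, z\,\le\,(0\vee d)\pm2\rho}\le G_0(z,w).
\]
Since $\int G_\eta^\pm\,dz=(|d|\pm\rho)^+(|d|\pm4\rho)^+$, we have $\overline{G^\pm_\eta}\to1$ as $\eta\to0$. Also $\overline{G_R}\to0$ as $R\to\infty$. We claim that if $1\le\tau/r^2\le1+3\eta$ and $|x'-x|<\eta r$, then
\begin{equation}\label{sand}
r(G_\eta^--G_R)-D_u\le h\le r(G_\eta^++G_R)+D_u,
\end{equation}
where $D_u=\Lambda v_u\ind{|Y_u-x|\le\Lambda v_u}$ and $\Lambda=(R+2)/\eta$.

Indeed, if $v_u\le\eta r$, then $(Y_{u+\tau}-Y_u)/r$ is within $\rho$ of $d$, so that $rG_\eta^-\le h\le rG^+_\eta$. If $v_u>\eta r$, then
\[
r(G_0-G_R)\le Rr\ind{|Y_u-x|\le(R+1)r}\le\frac R\eta\,v_u\ind{|Y_u-x|\le\Lambda v_u}.
\]
The left side of \eqref{sand} is then non-positive, and the right inequality follows from \eqref{crude}.

If $\ell$ is jointly continuous, then Fubini's theorem and \eqref{kappa}, applied to $Y$, give
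\begin{equation}\label{D}
\sup_x\ r^{-2}\int_0^tD_u\,du\longrightarrow0\qquad(r\to0).
\end{equation}

\pt{3. Study of one block.} A \emph{block} is an interval $I=[S,S')$, where $S\le S'\le T$ are stopping times, such that $0<\sup_I\sigma\le16\inf_I\sigma$ whenever $I\neq\emptyset$. Put
\[
\Xi(I)=\sup_{0<\e<S'-S}\ \sup_x\frac1\e\int_S^{S'-\e}h_x(X_s,X_{s+\e})\,ds+\sup_x(L_{S'}^x-L_S^x)+\osc(M,I),
\]
with $\Xi(\emptyset)=0$.

\begin{lem}\label{block}
Let $I$ be a block.
\begin{itemize}
\item[i)] If $L$ is jointly continuous, then a.s., for all $[t_1,t_2)\subset I$, we have $J_\e(t_2,x)-J_\e(t_1,x)\to L^x_{t_2}-L^x_{t_1}$ uniformly in $x$.
\item[ii)] If $A_{S'}-A_S\le\lambda^2$ and $\int_I|dV|\le\lambda$ for a constant $\lambda$, then $E[\Xi(I)\mid\F_S]\le C\lambda$, with $C$ universal.
\end{itemize}
\end{lem}

\begin{proof}
We measure levels from $X_S$. The clock $u=A_s-A_S$ is strictly increasing on $I$. Write $X_s-X_S=Y_u$, and continue $Y$ after time $A_{S'}-A_S$ by an independent Brownian motion. By the Dambis--Dubins--Schwarz theorem, $Y$ is as in point \textbf{1}. Its finite variation part is the time change of $V-V_S$, stopped at the end of $I$. Its local time satisfies $\ell_u^x=L_s^{X_S+x}-L_S^{X_S+x}$. By \eqref{occ}, $\ell$ is jointly continuous if $L$ is. A window $[s,s+\e]\subset I$ becomes a window $[u,u+\tau(u)]$.

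\emph{i)} Fix a rational $\eta\in(0,\frac13]$ and an integer $R$. As $\sigma$ is c\`adl\`ag, $[t_1,t_2)$ splits into finitely many intervals on each of which $c\le\sigma^2\le(1+\eta)c$ for some $c>0$. The windows containing one of the endpoints contribute $O(\omega(\e))$.

On one of these intervals, choose $r\in\{(1+\eta)^{-n/2}:n\in\Z\}$ with $r^2\le c\e<(1+\eta)r^2$. Then
\[
1\le\frac{\tau(u)}{r^2}\le1+3\eta,\qquad\frac{du}{(1+3\eta)r^2}\le\frac{ds}\e\le\frac{du}{r^2}.
\]
Integrate \eqref{sand}, with $x'$ a nearest point of $\eta r\Z$, and use \eqref{LLN} and \eqref{D}. Up to an error which tends to $0$ uniformly in $x$, the increment of $J_\e$ lies between
\[
(1+3\eta)^{-1}\big(\overline{G_\eta^-}-\overline{G_R}\big)\qquad\text{and}\qquad\overline{G_\eta^+}+\overline{G_R}
\]
times the increment of $L$. Sum over the intervals, and let $R\to\infty$ and $\eta\to0$. The null sets come only from \eqref{LLN}, so they do not depend on $t_1$, $t_2$ or $c$.

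\emph{ii)} By scaling $X$, we may take $\lambda=1$. By conditioning on events of $\F_S$, it suffices to bound $E\,\Xi(I)$. The last two terms of $\Xi(I)$ are handled by \eqref{BY} and Doob's inequality.

For the first term, let $c=\inf_I\sigma^2$. Given $\e<S'-S$, choose $r\in2^{\Z}$ with $256c\e\le r^2<1024c\e$. Then $\tau(u)\le r^2$ and $ds/\e\le1024\,du/r^2$. Also $r\le32$, because $c\e\le1$. Only levels with $|x|\le Y^*:=\sup_{u\le1}|Y_u|$ matter. By \eqref{crude}, the first term is at most
\[
1024\Big(4+\sup\big\{\Sigma_r^{G_0}(1,ir):\ r\in2^\Z,\ r\le32,\ i\in\Z,\ |i|r\le Y^*+32\big\}\Big).
\]
Put $Z_{r,i}=\Sigma_r^{G_0}(1,ir)-(\overline{G_0}+c_0)\ell_1^*-|i|r$. Lemma \ref{conc} gives $EZ_{r,i}^+\le4re^{-|i|/2}$, which is summable over $i\in\Z$ and dyadic $r\le32$. The supremum above is at most
\[
(\overline{G_0}+c_0)\ell_1^*+Y^*+32+\sum_{r,i}Z_{r,i}^+ .
\]
By \eqref{BY}, its expectation is bounded by a universal constant.
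\end{proof}

\pt{4. Covering by blocks.} \textbf{a)} For $k\in\Z$, put $b_k=2^{-k}$, $S'_{k,0}=0$ and, for $i\ge1$,
\[
S_{k,i}=T\wedge\inf\{t\ge S'_{k,i-1}:\tfrac12b_k<\sigma_t<2b_k\},\qquad
S'_{k,i}=T\wedge\inf\{t\ge S_{k,i}:\sigma_t\notin[\tfrac14b_k,4b_k]\}.
\]
The intervals $I_{k,i}=[S_{k,i},S'_{k,i})$ are blocks. If $S_{k,i+1}<T$, then $\sigma$ upcrosses $[2b_k,4b_k]$ or $[b_k/4,b_k/2]$ between $S_{k,i}$ and $S_{k,i+1}$. So the number $n_k$ of non-empty $I_{k,i}$ is at most $1+N_{k-2}+N_{k+1}$, which is finite. Since $\sigma$ is bounded, $n_k=0$ when $-k$ is large.

These blocks cover $\{t<T:\sigma_t>0\}$, and each time belongs to at most five of them. The Cauchy--Schwarz inequality and \eqref{Q} give
\begin{equation}\label{sumA}
\sum_{k,i}\big(A_{S'_{k,i}}-A_{S_{k,i}}\big)^{1/2}\le\sum_{k,i}4b_k|I_{k,i}|^{1/2}\le4\sqrt{5T}\Big(\sum_k4^{-k}n_k\Big)^{1/2}<\infty .
\end{equation}

\textbf{b)} Cut each of these blocks $[S,S')$ at the times when the function
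\[
\phi(t)=(A_t-A_S)^{1/2}+\int_S^t|dV|
\]
reaches the values $2^n$, $n\in\Z$. The piece between $2^n$ and $2^{n+1}$ satisfies the hypothesis of Lemma \ref{block} ii) with $\lambda=2^{n+1}$. The sum of these $\lambda$ over the non-empty pieces is at most $4\phi(S')$.

Enumerate all the pieces as $I_j=[S_j,S_j')$, $j\ge1$, with deterministic constants $\lambda_j$. They cover $\{t<T:\sigma_t>0\}$ up to a countable set. By \eqref{sumA}, $\sum_j\lambda_j\ind{I_j\neq\emptyset}<\infty$ a.s. The events
\[
\mathcal A_j^n=\Big\{I_j\ne\emptyset,\ \sum_i\lambda_i\ind{I_i\ne\emptyset,\ S_i\le S_j}\le n\Big\}\in\F_{S_j}
\]
satisfy $\sum_j\lambda_j\mathbf 1_{\mathcal A_j^n}\le n$. Lemma \ref{block} ii) therefore gives $E\sum_j\Xi(I_j)\mathbf 1_{\mathcal A_j^n}\le Cn$. Almost surely, for $n$ large, $\mathcal A_j^n$ occurs for every non-empty $I_j$. Hence
\begin{equation}\label{sumXi}
\sum_j\Xi(I_j)<\infty\qquad\text{a.s.}
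\end{equation}

\pt{5. Proof of Theorem \ref{T2}.} Let $\Gamma_n=I_1\cup\dots\cup I_n$ and $\varrho_n=\sum_{j>n}\Xi(I_j)$, so that $\varrho_n\to0$. By \eqref{occ}, for almost every $x$, the measure $dL^x$ is carried by $\bigcup_jI_j$. Thus
\begin{equation}\label{Ltail}
0\le L_t^x-\int_0^t\mathbf 1_{\Gamma_n}\,dL^x\le\varrho_n,\qquad t\le T.
\end{equation}
Since $\Gamma_n$ is a finite union of intervals, right continuity extends this to every $x$.

\textbf{a)} Assume that $L$ is jointly continuous. By Lemma \ref{block} i), the part of $J_\e(t,x)$ coming from $s\in\Gamma_n$ converges to $\int_0^t\mathbf 1_{\Gamma_n}dL^x$, uniformly in $x$. The times $s\notin\Gamma_n$ whose window $[s,s+\e]$ lies in some $I_j$ contribute at most $\varrho_n$.

Consider the windows which lie in no $I_j$. Along a subsequence, $\int\mathbf 1_{\Gamma_n}dM\to M$ uniformly, a.s. Consequently, for all $s$ and $\e$,
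\[
|M_{s+\e}-M_s|\le\sum_j\osc\big(M,I_j\cap[s,s+\e]\big).
\]
A window which meets $I_j$ without lying in it contains an endpoint of $I_j$. The corresponding times $s$ form a set of measure at most $2\e$. If $\omega_M$ is the modulus of continuity of $M$, these windows contribute in total at most
\[
2\sum_j\big(\Xi(I_j)\wedge\omega_M(\e)\big)+\kappa(2\omega(\e)).
\]
This tends to $0$, by \eqref{sumXi} and \eqref{kappa}. With \eqref{Ltail} we obtain $\limsup_{\e\to0}\sup_x|J_\e(t,x)-L_t^x|\le2\varrho_n$ for every $n$. This proves \eqref{U}.

\textbf{b)} By \eqref{Ltail} and \eqref{occ}, $L$ is jointly continuous as soon as
\begin{equation}\label{crit}
\int_{t_1}^{t_2}\ind{X_s=x}\,dV_s=0\qquad\text{for all $x$, all $j$ and all $[t_1,t_2]\subset I_j$.}
\end{equation}
Since $\sigma>0$ on $I_j$, the occupation formula shows that $X$ spends zero time at every level during $I_j$. This gives \eqref{crit} when $V$ is absolutely continuous. It also shows that $J_\e(t_2,x)-J_\e(t_1,x)$ is continuous in $x$ when $[t_1,t_2+\e]\subset I_j$. If \eqref{U} holds, the uniform limit $L_{t_2}^x-L_{t_1}^x$ is then continuous in $x$, which is again \eqref{crit}. \qed

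\pt{6. Proof of Proposition \ref{P}.} In case i), $N_k=0$ for large $k$. In the other cases it suffices to show that the increasing sequence $\sum_{k=0}^n4^{-k}N_k$ is bounded in probability.

In case ii), let $H^k\in\{0,1\}$ be the usual predictable upcrossing strategy for $[2^{-k-1},2^{-k}]$. As $\sigma\ge0$, we have $2^{-k-1}N_k\le\int_0^TH^kd\sigma+2^{-k-1}$. Hence
\[
\sum_{k=0}^n4^{-k}N_k\le2+\int_0^T\Big(\sum_{k=0}^n2^{1-k}H^k\Big)d\sigma .
\]
The integrands are bounded by $4$, so the integrals are bounded in probability.

In case iii), $\sigma$ is continuous. Let $\tau_i$ be the successive times at which it reaches a point of $\{1,\frac12,\dots,2^{-n-1}\}$ different from the last one visited, truncated at $T$. Then
\[
\sum_{k=0}^n4^{-k-1}N_k\le\sum_i(\sigma_{\tau_{i+1}}-\sigma_{\tau_i})^2\le2K^2\Big(T+\sum_i|Z_{\tau_{i+1}}-Z_{\tau_i}|^2\Big).
\]
After localization of $Z$, the last sum has expectation bounded independently of $n$. \qed

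\section{Proof of Theorem \ref{T3}}\label{S5}

We place two gates, at distances $\eta\ll1$ and $1$ from the origin, and open them alternately. The process can then cross $0$ essentially only by starting from distance $\eta$. This makes the second term of \eqref{split} small. The pattern is repeated at all scales.

\pt{1. Construction.} Put $\beta=2-2\alpha$ and $\eta=10^{-6}$, and fix
\[
\tau\ge12\eta^{-4}+\int_{-3}^3|y|^{-2\alpha}dy .
\]
We shall choose first $\theta\in(0,\eta/2)$ small, and then $K\ge8/\eta$ large.

Let $\chi:\R\to[0,1]$ be Lipschitz and $6\tau$-periodic, equal to $1$ on $[0,\tau]$ and to $0$ on $[\frac32\tau,\frac{11}2\tau]$. On any interval of length $\tau$, one of $\chi$ and $\chi(\cdot-3\tau)$ vanishes identically. Define
\begin{align*}
g(t,y)&=\min\big\{1,\ \theta+\chi(t)+2|y-\eta|/\eta,\ \theta+\chi(t-3\tau)+4|y-1|\big\},\\
\sigma(t,x)&=|x|^\alpha\prod_{n\in\Z}g(K^{\beta n}t,K^n|x|).
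\end{align*}
We have $g(t,y)=1$ unless $|y-\eta|<\eta/2$ or $|y-1|<1/4$. So at most one factor differs from $1$, and $\theta|x|^\alpha\le\sigma\le|x|^\alpha$. The factors with $n\ge1$ equal $1$ for $|x|\ge2/K$. Those with $n\le-1$ equal $1$ for $|x|\le K\eta/2$, hence for $|x|\le4$. If $\alpha>0$, then $\sigma$ is jointly continuous.

Call a weak solution of $X_t=\int_0^t\sigma(s,X_s)dB_s$ \emph{admissible} if it spends zero time at $0$. Every solution is a martingale with moments of all orders, and
\begin{equation}\label{EL}
EL_t^y=E|X_t-y|-|y|\le E|X_t|=EL_t^0 .
\end{equation}

Admissible solutions exist. For $\alpha=0$, use Krylov's existence theorem for bounded measurable uniformly elliptic coefficients \cite[Theorem 2.6.1]{Kr}, and the occupation formula. For $\alpha>0$, the solutions with coefficients $\sigma+1/k$ are tight, and their limit points solve the equation. They satisfy
\[
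E\int_0^t\ind{|X_s|<\rho}\,ds\le\theta^{-2}E|X_t|\int_{-\rho}^\rho|y|^{-2\alpha}dy\le C\rho^{1-2\alpha},
\]
with $C$ independent of $k$. This bound passes to the limit by lower semicontinuity.

Since $\sigma(K^\beta t,Kx)=K^\alpha\sigma(t,x)$, admissibility is preserved by $X\mapsto(KX_{K^{-\beta}t})_{t\ge0}$. It is also preserved by $X\mapsto-X$. We shall prove that every admissible solution satisfies
\begin{equation}\label{goal}
EJ_\tau(t,0)\le\tfrac34\,m,\qquad\text{where }m=EL^0_{t+7\tau},\quad t>0.
\end{equation}
By scaling, this gives $EJ_{\e_n}(t,0)\le\frac34EL^0_{t+7\e_n}$ with $\e_n=\tau K^{-\beta n}$. Admissibility implies $EL_t^0=E|X_t|>0$. The stated inequalities follow, and Fatou's lemma rules out convergence in probability to $L_t^0$.

\pt{2. Time spent near the origin.} Fix $s$ and work on $\{|X_s|\le2\}$. Let $I=(X_s-\frac18,X_s+\frac18)$. Let $\zeta$ be the first exit time from $I$ after $s$, truncated at $s+7\tau$.

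The interval $I$ cannot meet both $\{|y|<3\eta/2\}$ and $\{|y|>3/4\}$. Hence $[s,s+7\tau]$ contains an interval of length $\tau$ during which the factor $n=0$ equals $1$ on $I$. During that interval, for $y\in I\setminus\{0\}$,
\[
\sigma^{-2}\le W(y):=|y|^{-2\alpha}\big(1+\theta^{-2}\ind{|y|<2/K}\big).
\]
For $K$ large, $\int_{-3}^3W\le\tau$. Tanaka's formula gives $E[L^y_\zeta-L_s^y\mid\F_s]\le\frac18$. By admissibility and the occupation formula,
\[
\tau\,P(\zeta=s+7\tau\mid\F_s)\le\tfrac18\int_{-3}^3W\le\tfrac\tau2 .
\]
Consequently
\[
E\Big[\int_s^{s+7\tau}\ind{|X_u|\le3}\,dA_u\,\Big|\,\F_s\Big]\ge E[(X_\zeta-X_s)^2\mid\F_s]\ge\tfrac1{128}.
\]
Integrating over $s\le t$ and using \eqref{EL}, we obtain
\begin{equation}\label{time}
E\int_0^t\ind{|X_s|\le2}\,ds\le128\cdot7\tau\cdot6m=5376\,\tau m .
\end{equation}

\pt{3. Probability of reaching the origin.} We claim that, given $\F_s$, the probability that $X$ vanishes during $[s,s+\tau]$ is at most $\pi(|X_s|)$, where
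\[
\pi(y)=\min\big\{1,\ 2(1-y)^++9\tau\theta\eta^{-3},\ 2e^{-y^\beta/(16\tau)}\big\}.
\]
We may suppose that $X_s=y>0$. One of the two gates stays closed during $[s,s+\tau]$. Precisely, there is $z\in\{\eta,1\}$ such that $\sigma\le3\theta/\eta$ on $[s,s+\tau]\times[z-\theta,z]$.

Let $\phi$ be the convex $C^1$ function which vanishes on $[z,\infty)$ and satisfies $\phi''=\theta^{-1}\mathbf 1_{[z-\theta,z]}$. Then $\phi(y)\le(z-y)^+$ and $\phi(0)\ge z/2$. The drift of $\phi(X)$ is at most $\frac92\theta\eta^{-2}$ during $[s,s+\tau]$. By optional stopping, the probability is at most
\[
\frac2z\Big((z-y)^++\frac92\tau\theta\eta^{-2}\Big)\le2(1-y)^++9\tau\theta\eta^{-3}.
\]
To reach $0$, the process must also leave $(y/2,3y/2)$. Before doing so it accumulates, within the window, a quadratic variation of at most $2\tau y^{2\alpha}$. The last bound in $\pi$ thus follows from \eqref{exp}.

\pt{4. Proof of \eqref{goal}.} Taking expectations in \eqref{tan} gives
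\[
EF_\tau(t,0)=\frac1{2\tau}\int_0^tE(L^0_{s+\tau}-L_s^0)\,ds\le\frac m2 .
\]
By point \textbf{3}, the second term of \eqref{split} has expectation at most $\frac1\tau E\int_0^t|X_s|\pi(|X_s|)\,ds$. We split this according to the value of $y=|X_s|$.
\begin{itemize}
\item On $[0,2\eta]\cup[1-\eta,2]$ we have $y\pi(y)\le3\eta$, if $\theta$ is small. By \eqref{time}, the contribution is at most $3\cdot5376\,\eta m\le m/12$.
\item On $[2\eta,1-\eta]$ we have $y\pi(y)\le1$ and $\sigma\ge8\eta^2$. By the occupation formula and \eqref{EL}, the contribution is at most $m/(\tau\eta^4)\le m/12$.
\item On $[2,\infty)$ we have $\sigma^{-2}\le1+\theta^{-2}\ind{y>K\eta/2}$. The contribution is at most
\[
\frac{2m}\tau\Big(\int_2^\infty y\pi(y)\,dy+\theta^{-2}\int_{K\eta/2}^\infty y\pi(y)\,dy\Big).
\]
The first integral tends to $0$ as $\theta\to0$, by dominated convergence. For fixed $\theta$, the second tends to $0$ as $K\to\infty$. So this too can be made at most $m/12$.
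\end{itemize}
These choices depend neither on $t$ nor on the solution. This proves \eqref{goal}.

\pt{5. Regularity of the volatility.} Let $\alpha>0$ and $\nu=\alpha/(1-\alpha)\in(0,1)$. Write $\sigma(t,x)=\widehat\sigma(t,\rho)$ with $\rho=|x|^{\beta/2}$. The $n$-th factor is non-constant only where $K^{\beta n/2}\rho$ is of order one. So $\widehat\sigma$ is locally Lipschitz for $\rho>0$, with
\[
\widehat\sigma\le\rho^\nu,\qquad|\partial_\rho\widehat\sigma|\le C\rho^{\nu-1},\qquad|\partial_t\widehat\sigma|\le C\rho^{\nu-2}.
\]
These bounds imply $|\widehat\sigma(t,\rho)-\widehat\sigma(t',\rho')|\le C(|t-t'|^{\nu/2}+|\rho-\rho'|^\nu)$.

By the It\^o--Tanaka formula, $Z=|X|^\beta$ has a drift of density at most $1$, and $d\langle Z\rangle\le4Z\,dt$. For $p\ge2$, the BDG inequality gives
\[
E[|Z_t-Z_s|^p\mid\F_s]\le C_p\big((Z_s(t-s))^{p/2}+(t-s)^p\big).
\]
Bound $|\sqrt{Z_t}-\sqrt{Z_s}|$ by $|Z_t-Z_s|/\sqrt{Z_s}$ if $Z_s\ge t-s$, and by $|Z_t-Z_s|^{1/2}$ otherwise. This yields $E|\sqrt{Z_t}-\sqrt{Z_s}|^p\le C_p(t-s)^{p/2}$. By Kolmogorov's criterion, $\sqrt Z$ is locally H\"older of every order less than $\frac12$. Hence $\sigma(t,X_t)=\widehat\sigma(t,\sqrt{Z_t})$ is locally H\"older of every order less than $\nu/2=\alpha/(2-2\alpha)$. \qed

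\section{Proof of Theorem \ref{T4}}\label{S6}

By localization, we may assume that $X$, $A_T$ and $\int_0^T|dV|$ are bounded. All norms $\|\cdot\|_p$ are taken in $x$, over a fixed compact interval containing the range of $X$. After enlarging the space, write $M=\int\sigma\,dB$ with $\sigma\ge0$ predictable. Fix $t\le T$.

\pt{1. Convergence in $L^1$.} Let $\eta\in(0,1)$. Choose a predictable process $\varsigma$ with finitely many values, such that $0\le\varsigma\le\sigma$ and $E\int_0^T(\sigma^2-\varsigma^2)\,ds\le\eta$. Put
\[
d_s=X_{s+\e}-X_s,\qquad d'_s=\varsigma_s(B_{s+\e}-B_s),\qquad J'(x)=\frac1\e\int_0^th_x(X_s,X_s+d_s')\,ds.
\]
We have $\frac1\e E\int_0^t(V_{s+\e}-V_s)^2ds\to0$. By continuity of translations in $L^2$,
\[
\lim_{\e\to0}\frac1\e E\int_0^t(d_s-d_s')^2\,ds=E\int_0^t(\sigma_s-\varsigma_s)^2\,ds\le\eta .
\]
A direct computation gives $\int|h_x(a,a+d)-h_x(a,a+d')|\,dx\le|d-d'|(|d|+|d'|)$. By the Cauchy--Schwarz inequality,
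\[
\limsup_{\e\to0}E\|J_\e(t,\cdot)-J'\|_1\le C\sqrt\eta .
\]

Let $\varphi_v$ be the centred Gaussian density of variance $v$. Conditioning the integrand of $J'$ on $\F_s$ produces
\[
J''(x)=\int_0^t\varsigma_s^2\,\varphi_{\e\varsigma_s^2}(x-X_s)\ind{\varsigma_s>0}\,ds=\sum_{c>0}\varphi_{\e c^2}*\mu_c(x),\qquad\mu_c=c^2\int_0^t\ind{\varsigma_s=c}\,\delta_{X_s}\,ds .
\]
The centred integrands at two times at distance at least $\e$ are orthogonal, and $\int h_x(a,b)^2dx=|b-a|^3$. Hence
\[
E\|J'-J''\|_2^2\le\frac2\e\int_0^tE|d_s'|^3\,ds\longrightarrow0 .
\]
Finally $\sum_c\mu_c\le L_t^x\,dx$, and the difference has mass $\int_0^t(\sigma^2-\varsigma^2)\,ds$. In particular each $\mu_c$ has a density, to which $\varphi_{\e c^2}*\mu_c$ converges in $L^1$. Thus $\limsup_{\e\to0} E\|J''-L_t\|_1\le\eta$. Since $\eta$ is arbitrary, $E\|J_\e(t,\cdot)-L_t\|_1\to0$.

\pt{2. Boundedness in $L^p$.} Let $\mathcal M$ be the uncentred Hardy--Littlewood maximal operator. The function $x\mapsto f_x(a,b)$ is carried by the interval $I$ with endpoints $a$ and $b$, and has integral $(b-a)^2/2$. So, for $g\ge0$,
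\[
\int g(x)h_x(a,b)\,dx=|b-a|\int_Ig\le(b-a)^2\inf_I\mathcal Mg\le2\int\mathcal Mg(x)f_x(a,b)\,dx .
\]
By duality and the maximal theorem, $\|J_\e(t,\cdot)\|_p\le C_p\|F_\e(t,\cdot)\|_p$ for $1<p<\infty$. The stochastic integrals in Lemma \ref{tanaka} have moments bounded uniformly in $(\e,x)$. Therefore $\|J_\e(t,\cdot)\|_p$ is bounded in probability for every finite $p$. Interpolating with point \textbf{1}, we get $\|J_\e(t,\cdot)-L_t\|_p\to0$ in probability.

\pt{3. Uniformity in time.} For a partition $(t_i)$ of $[0,T]$, monotonicity gives
\[
\sup_{t\le T}|J_\e(t,x)-L_t^x|\le\max_i|J_\e(t_i,x)-L_{t_i}^x|+\max_i(L^x_{t_{i+1}}-L^x_{t_i}).
\]
The first term tends to $0$ in $L^p(dx)$, in probability, by point \textbf{2}. By dominated convergence, the second tends to $0$ in $L^p(dx)$ with the mesh of the partition. \qed

\end{document}
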